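\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bell{{\boldsymbol{\ell}}}
\def\bnu{{\boldsymbol{\nu}}}
\def\xb{{\mathbf x}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\sB{{\mathsf B}}
\def\sH{{\mathsf H}}
\def\sQ{{\mathsf Q}}
\def\sR{{\mathsf R}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Hahn polynomials on polyhedra and lattice compression]
{Hahn polynomials on polyhedra and compression of lattice sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the theorem of Iliev and Xu that the Hahn polynomials
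on a polyhedron form an orthogonal basis, with explicit norms, for the hypergeometric
distribution. The index set of the basis is shown to be what the polyhedron becomes when its
lattice points are pushed down along each coordinate direction in turn. This replaces the original
enumeration by a comparison of two intervals. Orthogonality and norms follow from one application
of the binomial theorem, used once for each variable. The proof also yields a monomial basis, and it
confirms in every dimension a property of height functions that Iliev and Xu proved for $d=2$ and
observed experimentally for $d=3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

The hypergeometric distribution in $d$ variables is supported on the lattice points of a simplex
with truncated corners. An explicit orthogonal basis for it, the Hahn polynomials on the
polyhedron, was given by Iliev and Xu \cite{IX20}. The purpose of this paper is to give a short
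and elementary proof of their theorem.

To be precise, let $d\ge1$, $\ell=(\ell_1,\dots,\ell_{d+1})\in\NN_0^{d+1}$ and $N\in\NN_0$ with
$N\le|\ell|$, where $|\cdot|$ stands for the sum of the coordinates of a vector, and also for the
cardinality of a set. The domain is
\begin{equation}\label{eq:V}
 V_{\ell,N}^d:=\left\{x\in\ZZ^d:\ 0\le x_j\le\ell_j \text{ for } 1\le j\le d,\quad
 0\le N-|x|\le\ell_{d+1}\right\},
\end{equation}
and the weight function and the inner product are
\begin{equation}\label{eq:ipd}
 \sH_{\ell,N}(x):=\binom{|\ell|}{N}^{-1}\binom{\ell_{d+1}}{N-|x|}\prod_{j=1}^d\binom{\ell_j}{x_j},
 \qquad
 \la f,g\ra_{\ell,N}:=\sum_{x\in V_{\ell,N}^d}f(x)g(x)\sH_{\ell,N}(x).
\end{equation}
Throughout, $\binom by=0$ for $b\in\NN_0$ and integers $y\notin[0,b]$. Let $\Pi_{\ell,N}^d$ be the
quotient of $\RR[x_1,\dots,x_d]$ by the ideal of polynomials that vanish on $V_{\ell,N}^d$. Every
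function on a finite set is the restriction of a polynomial, so
$\dim\Pi_{\ell,N}^d=|V_{\ell,N}^d|$.

The main theorem of \cite{IX20} says that certain products $\sQ_\nu$ of classical Hahn polynomials,
indexed by the lattice points $\nu$ of a second polytope $H_{\ell,N}^d$, are an orthogonal basis of
$\Pi_{\ell,N}^d$, and it gives their norms. There the orthogonality is obtained by specializing
formulas for the Hahn polynomials on the simplex \cite{KM,IX07}. The difficult part is the identity
$|H_{\ell,N}^d|=|V_{\ell,N}^d|$. It is proved separately for $d=2$, and for $d\ge3$ by an induction
that uses difference equations in the parameters and a long case analysis. The sequel \cite{IX22}
relies on this count.

Our proof of the identity rests on the following observation. Slide the points of $V_{\ell,N}^d$ on
each line parallel to the $x_d$-axis down until they reach the hyperplane $x_d=0$, and repeat in the
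directions $x_{d-1},\dots,x_1$. The result is exactly $H_{\ell,N}^d$; see Figure~\ref{fig1}. To check
this, one only needs to know that the interval $\max(0,M-b)\le x\le\min(a,M)$ has length
$\min(a,b,M,a+b-M)$. For the orthogonality we pair $\sQ_\nu$ with a monomial instead of a second
Hahn polynomial, so that each of the $d$ summations returns either zero or a multiple of a single
binomial coefficient. The only facts about special functions that we assume are the binomial
theorem and the Chu--Vandermonde sum.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.34]
\foreach \s in {0,12,24} {\draw[gray] (\s,7) -- (\s,0) -- (\s+8,0);}
\foreach \p/\lo/\hi in {0/2/6,1/1/6,2/0/6,3/0/6,4/0/5,5/0/4,6/0/3,7/0/2}
  {\foreach \q in {\lo,...,\hi} {\fill (\p,\q) circle (0.18);}}
\foreach \p/\hi in {12/4,13/5,14/6,15/6,16/5,17/4,18/3,19/2}
  {\foreach \q in {0,...,\hi} {\fill (\p,\q) circle (0.18);}}
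\foreach \p/\hi in {24/6,25/6,26/5,27/5,28/4,29/4,30/3,31/2}
  {\foreach \q in {0,...,\hi} {\fill (\p,\q) circle (0.18);}}
\draw[->] (8.5,3.5) -- (10.8,3.5);
\draw[->] (20.5,3.5) -- (22.8,3.5);
\node at (3.5,-1.5) {$V_{\ell,N}^2$};
\node at (15.5,-1.5) {pushed down};
\node at (27.5,-1.5) {pushed left: $H_{\ell,N}^2$};
\end{tikzpicture}
\caption{The two compressions for $\ell=(7,6,7)$ and $N=9$.}\label{fig1}
\end{figure}

The closest earlier work besides \cite{IX20} uses representation theory. Dunkl \cite{Du} for $d=2$,
and Scarabotti \cite[Section 3]{Sc} for all $d$, obtained orthogonal bases of Hahn polynomials for
the functions on $N$-subsets that are invariant under $S_{\ell_1}\times\dots\times S_{\ell_{d+1}}$.
In a different normalization, this amounts to the same basis theorem, and it does not need the
restrictions on $\ell$ imposed in \cite{IX20}. Scarabotti's argument uses the irreducible
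representations of the symmetric group in the Johnson scheme, an explicit Littlewood--Richardson
rule for them, and the orthogonality relations in one variable. Equivalently, Hahn polynomials are
Clebsch--Gordan coefficients of $SU(2)$ \cite{Ko,Sc}, and $V_{\ell,N}^d$ and $H_{\ell,N}^d$ label
two bases of one weight space in a tensor product. None of this theory is used below, but our
ingredients are classical and were suggested by it. The generating function \eqref{eq:gen} is
essentially van der Waerden's for Clebsch--Gordan coefficients \cite{vdW}, summing one variable at a
time is the usual way to treat the product bases of \cite{KM,IX07}, and the bijection in
Section~\ref{se4} is a form of the symmetric chain decomposition of de Bruijn, van Ebbenhorst
Tengbergen and Kruyswijk \cite{BTK}. What we add is the description of $H_{\ell,N}^d$ as a
compression of $V_{\ell,N}^d$, the resulting direct proof, and its consequence for height functions.

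The theorem is stated in Section~\ref{se2}, which also contains the one lemma that we need in one
variable. Its two parts are proved in Sections~\ref{se3} and~\ref{se4}. Section~\ref{se5}, which is
not part of the proof, collects three consequences.

\section{The basis theorem}\label{se2}

The first subsection fixes the notation and formulates the theorem. The second one treats the
polynomials of one variable from which the basis is built.

\subsection{Definitions and statement}\label{ss2.1}
Let $(z)_n=z(z+1)\cdots(z+n-1)$. The classical Hahn polynomials are
$$
 \sQ_n(x;\alpha,\beta,M)={}_3F_2\left(\begin{matrix}-n,\ n+\alpha+\beta+1,\ -x\\
 \alpha+1,\ -M\end{matrix};1\right).
$$
As in \cite{IX20}, write $|\xb_j|=x_1+\dots+x_j$, $|\bnu^j|=\nu_j+\dots+\nu_d$ and
$|\bell^j|=\ell_j+\dots+\ell_{d+1}$, empty sums being zero. Put
$$
 b_j:=|\bell^{j+1}|-2|\bnu^{j+1}|,\qquad y_j:=N-|\xb_j|-|\bnu^{j+1}|,\qquad 0\le j\le d,
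$$
and $M_j:=N-|\xb_{j-1}|-|\bnu^{j+1}|$ for $1\le j\le d$. The parameter $a_j$ of \cite{IX20} is
$-b_j-1$. Neither $b_j$ nor $M_j$ involves $x_j$ or $\nu_j$, and
\begin{equation}\label{eq:step}
 y_j=M_j-x_j,\qquad y_{j-1}=M_j-\nu_j,\qquad b_{j-1}=\ell_j+b_j-2\nu_j .
\end{equation}
At the two ends we have
\begin{equation}\label{eq:ends}
 (y_d,b_d)=(N-|x|,\ \ell_{d+1}),\qquad (y_0,b_0)=(N-|\nu|,\ |\ell|-2|\nu|).
\end{equation}

\begin{defn}\label{def:H}
The index set is
$$
 H_{\ell,N}^d:=\left\{\nu\in\NN_0^d:\ |\nu|\le N,\ \ |\nu|\le|\ell|-N,\ \
 \nu_j\le\min(\ell_j,b_j)\text{ for }1\le j\le d\right\}.
$$
For $\nu\in H_{\ell,N}^d$, the Hahn polynomial on the polyhedron is
$$
 \sQ_\nu(x;\ell,N):=\frac{(-1)^{|\nu|}}{(-N)_{|\nu|}}\prod_{j=1}^d
 \frac{(-\ell_j)_{\nu_j}}{(-b_j)_{\nu_j}}\,(-M_j)_{\nu_j}\,
 \sQ_{\nu_j}(x_j;-\ell_j-1,-b_j-1,M_j).
$$
\end{defn}

The factor $(-M_j)_{\nu_j}$ cancels the denominators $(-M_j)_i$ of the series, so $\sQ_\nu$ is a
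polynomial in $x$. By \eqref{eq:ends}, the two bounds on $|\nu|$ say that $0\le y_0\le b_0$.

\begin{thm}\label{thm:main}
Let $\ell\in\NN_0^{d+1}$ and $N\in\NN_0$ with $N\le|\ell|$.
\begin{enumerate}[\quad\rm (i)]
\item For $\mu,\nu\in H_{\ell,N}^d$ we have
$\la\sQ_\mu(\cdot;\ell,N),\sQ_\nu(\cdot;\ell,N)\ra_{\ell,N}=\sB_\nu(\ell,N)\delta_{\mu,\nu}$, where
$$
 \sB_\nu(\ell,N):=\frac{(-1)^{|\nu|}(-|\ell|)_{N+|\nu|}}{(-N)_{|\nu|}(-|\ell|)_N(-|\ell|)_{2|\nu|}}
 \prod_{j=1}^d\frac{(-\ell_j-b_j-1)_{2\nu_j}(-\ell_j)_{\nu_j}\nu_j!}
 {(-\ell_j-b_j-1)_{\nu_j}(-b_j)_{\nu_j}}.
$$
\item The polynomials $\sQ_\nu(\cdot;\ell,N)$, $\nu\in H_{\ell,N}^d$, form a basis of
$\Pi_{\ell,N}^d$, and $|H_{\ell,N}^d|=|V_{\ell,N}^d|=\dim\Pi_{\ell,N}^d$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 2.4]{IX20}. The hypotheses made there, $1\le\ell_i\le N$ and
$\ell_i+\ell_j\ge N$ for $i\ne j$, imply $N\le|\ell|$ and will not be needed.

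\subsection{A summation in one variable}\label{ss2.2}
Let $a,b,n$ be integers with $0\le n\le\min(a,b)$. We use the normalization
\begin{equation}\label{eq:R}
\begin{split}
 \sR_n(x;a,b,M)&:=\frac{(-M)_n}{(-b)_n}\sQ_n(x;-a-1,-b-1,M)\\
 &\phantom{:}=\sum_{i=0}^n(-1)^i\binom ni\frac{(n-a-b-1)_i}{(-a)_i(-b)_n}(-x)_i(i-M)_{n-i},
\end{split}
\end{equation}
which is a polynomial in $x$ and $M$. It has the classical symmetric form (compare
\cite[Section 9.5]{KLS})
\begin{equation}\label{eq:sym}
 \sR_n(x;a,b,x+y)=\sum_{k=0}^n(-1)^k\binom nk\frac{(-x)_k(-y)_{n-k}}{(-a)_k(-b)_{n-k}}.
\end{equation}
For completeness, we recall how this follows from the Chu--Vandermonde sum
$\sum_{r=0}^m(-1)^r\binom mr(B)_r(C+r)_{m-r}=(C-B)_m$. The case $(m,B,C)=(i,b-n+1,-a)$ reads
$$
 \frac{(n-a-b-1)_i}{(-a)_i(-b)_n}=\sum_{k=0}^i\binom ik\frac1{(-a)_k(-b)_{n-k}}.
$$
Insert this in \eqref{eq:R} and write $i=k+r$. The sum over $r$ is the case
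$(m,B,C)=(n-k,k-x,k-M)$ and equals $(x-M)_{n-k}$, which gives \eqref{eq:sym}.

\begin{lem}\label{lem:one}
For $0\le m\le n\le\min(a,b)$ and every $M\in\ZZ$,
$$
 \sum_{x=0}^a\binom ax\binom b{M-x}x^m\,\sR_n(x;a,b,M)
 =\delta_{m,n}(-1)^nn!\binom{a+b-2n}{M-n}.
$$
\end{lem}

\begin{proof}
Since $\sum_x\binom ax\frac{(-x)_k}{(-a)_k}s^x=s^k(1+s)^{a-k}$, formula \eqref{eq:sym} and the
binomial theorem give
\begin{equation}\label{eq:gen}
\begin{split}
 \sum_{x,y}\binom ax\binom by&\sR_n(x;a,b,x+y)s^xt^y\\
 &=\sum_{k=0}^n\binom nk(-s)^k(1+s)^{a-k}\,t^{n-k}(1+t)^{b-n+k}\\
 &=(t-s)^n(1+s)^{a-n}(1+t)^{b-n}.
\end{split}
\end{equation}
Apply $(s\,\partial_s)^m$ and set $s=t$. The last expression becomes $0$ if $m<n$, and
$(-1)^nn!\,t^n(1+t)^{a+b-2n}$ if $m=n$. Now compare the coefficients of $t^M$.
\end{proof}

\section{Orthogonality and norms}\label{se3}

In this section we prove part (i) of Theorem~\ref{thm:main}. For $\nu\in H_{\ell,N}^d$, let
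$$
 \sR_\nu(x):=\prod_{j=1}^d\sR_{\nu_j}(x_j;\ell_j,b_j,M_j),\qquad\text{so that}\qquad
 \sQ_\nu=\frac{(-1)^{|\nu|}\prod_{j}(-\ell_j)_{\nu_j}}{(-N)_{|\nu|}}\,\sR_\nu .
$$
We order $\NN_0^d$ lexicographically from the right: $\mu\prec\nu$ if $\mu_k<\nu_k$ for the largest
$k$ with $\mu_k\ne\nu_k$.

\begin{prop}\label{prop:tri}
If $\nu\in H_{\ell,N}^d$, $\mu\in\NN_0^d$ and $\mu\preceq\nu$, then
$$
 \la x^\mu,\sR_\nu\ra_{\ell,N}=\delta_{\mu,\nu}\,(-1)^{|\nu|}\,\nu_1!\cdots\nu_d!\,
 \binom{|\ell|-2|\nu|}{N-|\nu|}\binom{|\ell|}{N}^{-1}.
$$
\end{prop}

\begin{proof}
For $0\le k\le d$, set
$$
 S_k:=\sum_{x_1=0}^{\ell_1}\cdots\sum_{x_k=0}^{\ell_k}\binom{b_k}{y_k}
 \prod_{j=1}^k\binom{\ell_j}{x_j}x_j^{\mu_j}\,\sR_{\nu_j}(x_j;\ell_j,b_j,M_j).
$$
By \eqref{eq:ends}, $S_d=\binom{|\ell|}N\la x^\mu,\sR_\nu\ra_{\ell,N}$ and
$S_0=\binom{|\ell|-2|\nu|}{N-|\nu|}$. The factors with $j<k$ do not involve $x_k$. Hence, if
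$\mu_k\le\nu_k$, Lemma~\ref{lem:one} evaluates the sum over $x_k$, and \eqref{eq:step} turns the
result into
$$
 S_k=\delta_{\mu_k,\nu_k}(-1)^{\nu_k}\nu_k!\,S_{k-1}.
$$
Use this for $k=d,d-1,\dots$, until either $\mu_k<\nu_k$ or $S_0$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
The $j$th factor of $\sR_\nu$ involves only $x_1,\dots,x_j$, and by \eqref{eq:R} its term of highest
degree in $x_j$ is a constant multiple of $x_j^{\nu_j}$, coming from $i=n$. Therefore
\begin{equation}\label{eq:lead}
 \sR_\nu=c_\nu x^\nu+\sum_{\lambda\prec\nu}c_{\nu,\lambda}x^\lambda,\qquad
 c_\nu=\prod_{j=1}^d\frac{(\nu_j-\ell_j-b_j-1)_{\nu_j}}{(-\ell_j)_{\nu_j}(-b_j)_{\nu_j}}.
\end{equation}
Proposition~\ref{prop:tri} now shows that $\la\sR_\mu,\sR_\nu\ra_{\ell,N}=0$ for $\mu\prec\nu$, and
that $\la\sR_\nu,\sR_\nu\ra_{\ell,N}=c_\nu\la x^\nu,\sR_\nu\ra_{\ell,N}$. The ratio of binomial
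coefficients in the proposition equals $(-N)_{|\nu|}(N-|\ell|)_{|\nu|}/(-|\ell|)_{2|\nu|}$, so
$$
 \la\sQ_\nu,\sQ_\nu\ra_{\ell,N}
 =\frac{(-1)^{|\nu|}(N-|\ell|)_{|\nu|}}{(-N)_{|\nu|}(-|\ell|)_{2|\nu|}}
 \prod_{j=1}^d\frac{(\nu_j-\ell_j-b_j-1)_{\nu_j}(-\ell_j)_{\nu_j}\nu_j!}{(-b_j)_{\nu_j}}.
$$
This is $\sB_\nu(\ell,N)$, because $(z)_{p+q}=(z)_p(z+p)_q$.
\end{proof}

\section{Compression of the polyhedron}\label{se4}

We pass from the domain to the index set by changing one coordinate at a time. For $0\le k\le d$,
let $W_k$ be the set of points $(x_1,\dots,x_k,\nu_{k+1},\dots,\nu_d)\in\ZZ^d$ such that
$$
 0\le x_j\le\ell_j\quad(j\le k),\qquad 0\le y_k\le b_k,\qquad
 0\le\nu_j\le\min(\ell_j,b_j)\quad(j>k).
$$
By \eqref{eq:ends}, $W_d=V_{\ell,N}^d$ and $W_0=H_{\ell,N}^d$.

\begin{prop}\label{prop:slide}
For $1\le k\le d$, the substitution $\nu_k=x_k-\max(0,M_k-b_k)$, with all other coordinates
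unchanged, is a bijection from $W_k$ onto $W_{k-1}$.
\end{prop}

\begin{proof}
The conditions indexed by $j\ne k$ are the same for $W_k$ and $W_{k-1}$, and they do not involve the
$k$th coordinate. Fix the other coordinates subject to these conditions, and write
$(a,b,M)=(\ell_k,b_k,M_k)$. By \eqref{eq:step}, the remaining conditions for $W_k$ are
$0\le x_k\le a$ and $0\le M-x_k\le b$, that is,
$$
 \max(0,M-b)\le x_k\le\min(a,M).
$$
Those for $W_{k-1}$ are $0\le\nu_k\le\min(a,b)$ and $0\le M-\nu_k\le a+b-2\nu_k$, that is,
$$
 0\le\nu_k\le\min(a,b,M,a+b-M).
$$
Since $\min(a,M)-\max(0,M-b)=\min(a,b,M,a+b-M)$, the substitution carries the first interval, empty
or not, onto the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Proposition~\ref{prop:slide} gives $|V_{\ell,N}^d|=|W_d|=\dots=|W_0|=|H_{\ell,N}^d|$. No $\sQ_\nu$ is
zero in $\Pi_{\ell,N}^d$, since $\la x^\nu,\sR_\nu\ra_{\ell,N}\ne0$ by Proposition~\ref{prop:tri}.
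The $\sQ_\nu$ are thus nonzero, mutually orthogonal, and $\dim\Pi_{\ell,N}^d$ in number.
\end{proof}

\begin{rem}
Suppose that $\ell_i\le N$ and $\ell_i+\ell_j\ge N$ for $i\neq j$, and put $x_{d+1}=N-|x|$. The
corners $x_i>\ell_i$, $1\le i\le d+1$, of the simplex $\{x\in\NN_0^d:|x|\le N\}$ are then disjoint,
and each of them is a smaller simplex. We recover the formula of \cite[Theorem 5.1]{IX20},
$$
 |H_{\ell,N}^d|=\binom{N+d}d-\sum_{i=1}^{d+1}\binom{N-\ell_i+d-1}d.
$$
\end{rem}

\section{Height functions, monomials and degrees}\label{se5}

We close with three by-products. The first two address points left open in \cite{IX20}.

\subsection{Height functions}\label{ss5.1}
Let $d\ge2$. For $u\in\ZZ^{d-1}$, let $v_{\ell,N}(u)$ and $h_{\ell,N}(u)$ count the points of
$V_{\ell,N}^d$ and of $H_{\ell,N}^d$, respectively, whose first $d-1$ coordinates are $u$. The next
statement is \cite[Theorem 4.1]{IX20} when $d=2$. For $d=3$ it is suggested, on the basis of
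computer experiments, at the end of Section~4 of that paper.

\begin{cor}
For every $d\ge2$ there is a bijection $\tau$ from the projection of $H_{\ell,N}^d$ on the first
$d-1$ coordinates onto that of $V_{\ell,N}^d$, such that $v_{\ell,N}\circ\tau=h_{\ell,N}$.
\end{cor}

\begin{proof}
Fix $r\in\NN_0$. By the proof of Proposition~\ref{prop:slide} for $k=d$, we have $(u,r)\in W_{d-1}$
if and only if $v_{\ell,N}(u)>r$. The set $H_{\ell,N}^d$ is cut out of $\NN_0^d$ by upper bounds on
linear forms with nonnegative coefficients, so $(u,r)\in W_0$ if and only if $h_{\ell,N}(u)>r$. The
bijections $W_{d-1}\to\dots\to W_0$ preserve the last coordinate. Hence
$|\{v_{\ell,N}>r\}|=|\{h_{\ell,N}>r\}|$ for all $r$, and the two functions take each positive value
equally often.
\end{proof}

\subsection{A monomial basis}\label{ss5.2}
In \cite[Section 2.1]{IX20}, the problem is raised of identifying a set $\Lambda_{\ell,N}^d$ of
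exponents whose monomials form a basis of $\Pi_{\ell,N}^d$. The index set itself will do.

\begin{cor}
The monomials $x^\nu$, $\nu\in H_{\ell,N}^d$, form a basis of $\Pi_{\ell,N}^d$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:tri}, the matrix $(\la x^\mu,\sR_\nu\ra_{\ell,N})_{\mu,\nu\in H_{\ell,N}^d}$
is triangular with nonzero diagonal. So the monomials are linearly independent, and there are
$\dim\Pi_{\ell,N}^d$ of them.
\end{proof}

This agrees with the known combinatorial description of the lexicographic standard monomials of a
finite point set \cite{CM,FRR}; see \cite{Me} for its relation to compressions.

\subsection{Total degree}\label{ss5.3}
The same summations show that the basis respects the filtration by total degree.

\begin{prop}
For $\nu\in H_{\ell,N}^d$, the polynomial $\sQ_\nu(\cdot;\ell,N)$ has total degree $|\nu|$ and is
orthogonal to all polynomials of smaller total degree.
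\end{prop}

\begin{proof}
The degree is read off from \eqref{eq:R} and \eqref{eq:lead}, where $c_\nu\neq0$. Next apply
$s^m\partial_s^m$ to \eqref{eq:gen} and set $s=t$. The result is zero unless $n\le m\le a$. In that
case it is a constant multiple of $t^m(1+t)^{a+b-n-m}$, in which the coefficient of $t^M$ is
$$
 \frac{(n-M)_{m-n}}{(2n-a-b)_{m-n}}\binom{a+b-2n}{M-n}.
$$
Thus, for every $m\in\NN_0$, the sum in Lemma~\ref{lem:one} with $(-x)_m$ in place of $x^m$ is
$\binom{a+b-2n}{M-n}$ times a polynomial in $M$ of degree at most $m-n$. Now repeat the proof of
Proposition~\ref{prop:tri} with an arbitrary polynomial $f$ in place of $x^\mu$. As $M_k$ is affine
in $x_1,\dots,x_{k-1}$, the sum over $x_k$ replaces the current polynomial by a polynomial in these
variables whose total degree is smaller by at least $\nu_k$. If $\deg f<|\nu|$, the outcome is zero.
\end{proof}

\end{document}
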